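\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\call}{\mathcal{L}}

\begin{document}

\title[Geproci sets on skew lines]{A short proof of the orbit criterion for geproci sets on skew lines in $\mathbb P^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $Z\subset\PP^3$ consist of $a$ points on each of $b\geq3$ skew lines. Chiantini, Farnik, Favacchio, Harbourne, Migliore, Szemberg and Szpond proved that a general projection of $Z$ to a plane is a complete intersection of type $(a,b)$ exactly when $Z$ is a union of orbits of the groupoid of the lines. Their proof uses liaison and the theory of Hilbert functions of points in the plane.

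We give a short proof, valid in every characteristic, whose only algebraic tool is factorization of polynomials. In one direction we construct the curve of degree $a$ by interpolation, one line at a time. In the other we read off the groupoid action from the linear factors in Carnot's identity for a triangle. The proof also gives an explicit open set of centers from which the projection is a complete intersection.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Throughout, $\FF$ is an algebraically closed field of arbitrary characteristic, and $\PP^3=\PP^3_\FF$.

A finite subset of $\PP^3$ is called \emph{geproci} when its general projection to a plane is a complete intersection. The first nondegenerate examples were grids, noticed by Panov in answer to a question of Polizzi \cite{Polizzi}. Many further examples were found in \cite{POLITUS,Kettinger}, and most of those known in characteristic $0$ are distributed evenly on skew lines. See \cite{Survey} for a recent account.

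Such examples were explained in \cite{Skew}. Transversals to triples of lines in a set $\call$ of skew lines define maps between the lines, and these maps generate a groupoid $C_\call$. The main theorem of that paper, \cite[Theorem 3.0.3]{Skew}, says the following.
\begin{center}
\begin{minipage}{0.9\textwidth}
\emph{Let $Z$ have $a$ points on each line of a set $\call$ of $b\geq3$ skew lines, and no other points. Then a general projection of $Z$ is a complete intersection of type $(a,b)$ if and only if $Z$ is a union of $C_\call$-orbits.}
\end{minipage}
\end{center}
Our purpose is to prove this by elementary means. The full statement is Theorem \ref{thm:main}. No result of \cite{Skew} is used in the proof.

The original proof that unions of orbits are geproci \cite[\S3.4]{Skew} adds one line at a time. At each step the projected points are linked to a residual scheme, which may be nonreduced. Their $h$-vector is then determined, in three cases, using the Davis--Geramita--Orecchia formula, Macaulay's growth theorem and Davis's decomposition theorem. The existence of the curve of degree $a$ is deduced from the $h$-vector. The converse \cite[\S3.1]{Skew} combines a deletion lemma from \cite{POLITUS} with a special projection and semicontinuity. The later papers \cite{FK,Survey} quote the theorem from \cite{Skew}, and we know of no other proof.

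The plane geometry that we use instead is classical. Carnot's theorem decides when points on the sides of a triangle are cut out by a curve; see \cite[\S2]{CK}. It is also known as Segre's generalization of Menelaus' theorem, and Thas, Cameron and Blokhuis \cite{TCB} extended it to arbitrary collections of lines. Our Lemma \ref{lem:glue} is a form of that extension, and we do not claim it as new, although we prove it in full. Scaling forms until they agree in pairs and then interpolating is also the method of Segre's lemma of tangents, as presented by Ball and Lavrauw \cite{BL}. On the geproci side, the role of grids on triples of lines was recognized in \cite[Proposition 4.14]{POLITUS} and \cite[\S3.1]{Skew}. For points on \emph{concurrent} lines, interpolation and a polynomial identity in the center of projection were used in \cite{Concurrent}. What we add is that, for skew lines, the classical facts about triangles give both directions of the theorem almost at once.

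\subsection{Overview of the Proof}
The argument answers two questions.
\vskip\baselineskip

$\bullet$ Given a union of orbits, where does the curve of degree $a$ come from?
\vskip\baselineskip

On any three of the lines, the points are cut out by $a$ transversals. After projection, each line carries a binary form of degree $a$ vanishing at its $a$ points, unique up to a scalar. The projected transversals show that the scalars can be chosen so that these forms agree wherever two lines cross. The forms are then restrictions of a single ternary form. See Lemma \ref{lem:glue} and Proposition \ref{prop:forward}.
\vskip\baselineskip

$\bullet$ Given the curve, why must $Z$ be a union of orbits?
\vskip\baselineskip

Going once around a triangle of projected lines gives an equation satisfied by the center of projection. Since the center is general, the equation is an identity between two products of linear forms. Matching the factors says exactly that the generators of $C_\call$ preserve $Z$. See Proposition \ref{prop:converse}.

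\section{Skew lines and their transversals}\label{sec:lines}
\subsection{The groupoid and its orbits}
We recall the notions from \cite{Skew} that occur in the theorem. Let $\call=\{L_1,\ldots,L_b\}$ be $b\geq3$ pairwise skew lines in $\PP^3$. For a point $p\notin L_k$ we write $\langle p,L_k\rangle$ for the plane spanned by $p$ and $L_k$. For distinct $i,j,k$ put
$$f_{ijk}\colon L_i\to L_j,\qquad f_{ijk}(p)=\langle p,L_k\rangle\cap L_j.$$
This is a bijection with inverse $f_{jik}$. Exactly one line through $p\in L_i$ meets both $L_j$ and $L_k$, namely $\langle p,L_j\rangle\cap\langle p,L_k\rangle$. It meets them at $f_{ijk}(p)$ and $f_{ikj}(p)$, and we call it the \emph{transversal} to $L_i,L_j,L_k$ through $p$. Every such transversal lies on the quadric $Q_{ijk}$ containing the three lines, since it has three points on that quadric.

\begin{definition}
The groupoid $C_\call$ has the lines $L_i$ as objects and the composites of the maps $f_{ijk}$ as arrows. The \emph{orbit} of a point $p\in L_i$ is the set of its images under all arrows with source $L_i$.

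A nonempty set $Z\subseteq\bigcup_iL_i$ is \emph{collinearly complete} for $\call$ if every line that contains a point of $Z$ and meets at least three lines of $\call$ meets $\bigcup_iL_i$ only in points of $Z$.
\end{definition}

Write $Z_i=Z\cap L_i$. Since the $f_{ijk}$ generate $C_\call$, the set $Z$ is a union of orbits if and only if
\begin{equation}\label{eq:stable}
f_{ijk}(Z_i)\subseteq Z_j\quad\text{for all distinct } i,j,k.
\end{equation}
In that case the inclusions are equalities, because $f_{jik}=f_{ijk}^{-1}$. The next observation is from \cite[\S2.1]{Skew}.

\begin{lemma}\label{lem:complete}
A nonempty set $Z\subseteq\bigcup_iL_i$ is collinearly complete for $\call$ if and only if it is a union of $C_\call$-orbits.
\end{lemma}

\begin{proof}
The transversal to $L_i,L_j,L_k$ through $p\in Z_i$ contains $f_{ijk}(p)$, so collinear completeness implies \eqref{eq:stable}. Conversely, assume \eqref{eq:stable}, and let $T$ be a line through $p\in Z_i$ meeting at least three lines of $\call$. Then $T\cap L_i=\{p\}$. If $T$ meets $L_j$ with $j\neq i$, choose a third line $L_k$ that it meets. Then $T$ meets $L_j$ at $f_{ijk}(p)\in Z$.
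\end{proof}

\section{Orbits and complete intersections}\label{sec:geproci}
From now on $Z=Z_1\cup\cdots\cup Z_b$, where $Z_i\subset L_i$ and $|Z_i|=a\geq1$ for every $i$. A bar denotes the image under projection from a point $P$ to a plane not containing $P$. A statement holds for \emph{general} $P$ if it holds on a nonempty Zariski open set. We use the terminology of \cite{POLITUS,Skew}.

\begin{definition}\leavevmode
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $Z$ is \emph{$\{a,b\}$-geproci} if, for general $P$, the set $\overline Z$ is the transverse intersection of a curve of degree $a$ and a curve of degree $b$.
\item $Z$ is \emph{$[a,b]$-geproci with respect to $\call$} if, moreover, the curve of degree $b$ can be taken to be $\overline{L_1}\cup\cdots\cup\overline{L_b}$.
\item $Z$ is an \emph{$\{a,b\}$-grid} if it is the intersection of a union of $a$ skew lines with a union of $b$ skew lines, where each line of the first family meets each line of the second in exactly one point.
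\item $Z$ is an \emph{$[a,b]$-half grid with respect to $\call$} if it is $[a,b]$-geproci with respect to $\call$ and is not an $\{a,b\}$-grid.
\end{enumerate}
\end{definition}

\begin{theorem}[\cite{Skew}]\label{thm:main}
Let $\FF$ be algebraically closed of any characteristic. Let $\call$ be a set of $b\geq3$ skew lines in $\PP^3_\FF$, and let $Z$ consist of exactly $a\geq1$ points on each of them. The following are equivalent:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $Z$ is collinearly complete for $\call$;
\item $Z$ is a union of $C_\call$-orbits;
\item $Z$ is $[a,b]$-geproci with respect to $\call$;
\item $Z$ is an $\{a,b\}$-grid or an $[a,b]$-half grid with respect to $\call$;
\item $Z$ is $\{a,b\}$-geproci.
\end{enumerate}
\end{theorem}

The implications with content are (b)$\Rightarrow$(c) and (e)$\Rightarrow$(b). They are proved in \S\ref{sec:forward} and \S\ref{sec:converse}, and the proof of the theorem is assembled at the end of \S\ref{sec:converse}.

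\subsection{Points on lines in the plane}\label{sec:plane}
Let $\ell_1,\ldots,\ell_b\subset\PP^2$ be $b\geq 3$ distinct lines, no three of them concurrent, and let $\lambda_i$ be a linear form defining $\ell_i$. We call the points $q_{ij}=\ell_i\cap\ell_j$ the \emph{nodes}. Fix a coordinate vector for each node, so that forms have values there. For each $i$ let $X_i\subset\ell_i$ be a set of $a$ points, none of which is a node.

We say that a form of degree $a$, on $\PP^2$ or on $\ell_i$, \emph{cuts out} $X_i$ if its zero set on $\ell_i$ is exactly $X_i$. Such a form is nonzero at the nodes on $\ell_i$. A binary form of degree $a$ with $a$ given distinct zeros is unique up to a scalar. Hence:
\begin{center}
\begin{minipage}{0.9\textwidth}
$(*)$\quad \emph{If two forms of degree $a$ cut out $X_i$ and have the same value at one node on $\ell_i$, then their restrictions to $\ell_i$ are equal.}
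\end{minipage}
\end{center}

\begin{lemma}[cf.\ \cite{TCB}]\label{lem:glue}
Suppose that for all $1<i<j\leq b$ some ternary form of degree $a$ cuts out $X_1$, $X_i$ and $X_j$. Then some ternary form of degree $a$ cuts out all of $X_1,\ldots,X_b$.
\end{lemma}

\begin{proof}
By hypothesis there is a form cutting out $X_1,X_2,X_3$. Let $4\leq n\leq b$ and assume by induction that $F$ cuts out $X_1,\ldots,X_{n-1}$. Choose a form $g$ of degree $a$ on $\ell_n$ which cuts out $X_n$, scaled so that $g(q_{1n})=F(q_{1n})$.

We claim that $g(q_{in})=F(q_{in})$ also for $1<i<n$. Let $G$ cut out $X_1,X_i,X_n$, scaled so that $G(q_{1n})=F(q_{1n})$. By $(*)$ we have $G=g$ on $\ell_n$ and $G=F$ on $\ell_1$. The latter gives $G(q_{1i})=F(q_{1i})$, so $G=F$ on $\ell_i$, again by $(*)$. Thus $g(q_{in})=G(q_{in})=F(q_{in})$, as claimed.

The binary form $g-F|_{\ell_n}$ therefore vanishes at the $n-1$ distinct points $q_{1n},\ldots,q_{n-1,n}$. These are the zeros of $\lambda_1,\ldots,\lambda_{n-1}$ on $\ell_n$, so
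$$g-F|_{\ell_n}=(\lambda_1\cdots\lambda_{n-1}R)|_{\ell_n}$$
for some ternary form $R$ of degree $a-n+1$, where $R=0$ if this number is negative. The form $F+\lambda_1\cdots\lambda_{n-1}R$ equals $F$ on $\ell_1,\ldots,\ell_{n-1}$ and equals $g$ on $\ell_n$. Hence it cuts out $X_1,\ldots,X_n$.
\end{proof}

\subsection{Unions of orbits are geproci}\label{sec:forward}
Let $U\subset\PP^3$ be the complement of the quadrics $Q_{ijk}$ and of the planes $\langle z,L_j\rangle$ with $z\in Z\setminus L_j$. This is a nonempty open set, disjoint from the lines of $\call$. For $P\in U$ put
$$\ell_i=\overline{L_i},\qquad X_i=\overline{Z_i}.$$
We are then in the situation of \S\ref{sec:plane}. Indeed, each $L_i$ maps isomorphically to $\ell_i$, so $|X_i|=a$. The $\ell_i$ are distinct because no plane contains two skew lines. No three are concurrent because $P$ is on no transversal. No point of $X_i$ is a node because $P$ is on none of the planes $\langle z,L_j\rangle$. In particular, $|\overline Z|=ab$.

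\begin{proposition}\label{prop:forward}
If $Z$ is a union of $C_\call$-orbits, then for every $P\in U$ the set $\overline Z$ is the transverse intersection of $\ell_1\cup\cdots\cup\ell_b$ with a curve of degree $a$.
\end{proposition}

\begin{proof}
Let $1<i<j\leq b$, and consider the $a$ transversals to $L_1,L_i,L_j$ through the points of $Z_1$. By \eqref{eq:stable} they meet $L_i$ in $f_{1ij}(Z_1)=Z_i$ and $L_j$ in $f_{1ji}(Z_1)=Z_j$. Each of them projects to a line containing a point of each of $X_1,X_i,X_j$. These points are not nodes, so the image is none of $\ell_1,\ell_i,\ell_j$. Thus the product of the equations of the $a$ images cuts out $X_1$, $X_i$ and $X_j$.

By Lemma \ref{lem:glue}, a form $F$ of degree $a$ cuts out every $X_i$. The $a$ zeros of $F$ on each $\ell_i$ are distinct, hence simple, and are not nodes. So the curve $F=0$ meets $\ell_1\cup\cdots\cup\ell_b$ transversely, exactly in $\overline Z$.
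\end{proof}

\subsection{Does the projection detect the orbits?}\label{sec:converse}
Write $\PP^3=\PP(V)$ and $L_i=\PP(V_i)$. Skewness means that $V=V_i\oplus V_j$ for $i\neq j$. Let $\pi_{ij}\colon V\to V_i$ be the projection with kernel $V_j$, so that
$$v=\pi_{ij}v+\pi_{ji}v\quad\text{for all } v\in V.$$
Fix a form $g_i$ of degree $a$ on $V_i$ with zero set $Z_i$, and put $g_{ij}=g_i\circ\pi_{ij}$. Factoring $g_i$ shows that $g_{ij}$ is a product of linear forms defining the $a$ planes $\langle z,L_j\rangle$, $z\in Z_i$. The forms $g_{ij}$ do not depend on any center of projection.

\begin{proposition}\label{prop:converse}
If $Z$ is $\{a,b\}$-geproci, then $Z$ is a union of $C_\call$-orbits.
\end{proposition}

\begin{proof}
Let $P=[v]\in U$ be general, so that $\overline Z$ is defined by coprime forms $A$ and $B$ of degrees $a$ and $b$.

We first find a form $F$ of degree $a$ that cuts out every $X_i$. If $\lambda_1\nmid A$, take $F=A$. Suppose $\lambda_1\mid A$. Then on each $\ell_j$ with $j\neq1$ the form $A$ has $a+1$ zeros, namely $q_{1j}$ and the points of $X_j$. So $\lambda_1\cdots\lambda_b\mid A$ and $a\geq b$, and we take $F=\lambda_2^{a-b}B$. In both cases $F$ has degree $a$, vanishes on $\overline Z$, and is not divisible by $\lambda_1$. If $F$ vanished on some $\ell_j$ with $j\neq1$, it would have $a+1$ zeros on $\ell_1$, which is impossible. Hence $F$ vanishes on no $\ell_i$, and so it cuts out every $X_i$.

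Let $\Phi$ be the pullback of $F$ to $V$, that is, the equation of the cone over $F=0$ with vertex $P$. Then $\Phi(x+v)=\Phi(x)$ for all $x\in V$, and $\Phi|_{V_i}=c_ig_i$ with $c_i\neq0$. Since $\pi_{ij}v=-\pi_{ji}v+v$, we get
$$c_i\,g_{ij}(v)=\Phi(\pi_{ij}v)=\Phi(-\pi_{ji}v)=(-1)^ac_j\,g_{ji}(v).$$
Let $i,j,k$ be distinct. Multiplying these equations for the pairs $(i,j)$, $(j,k)$, $(k,i)$ and cancelling $c_ic_jc_k$ gives
\begin{equation}\label{eq:carnot}
g_{ij}(v)\,g_{jk}(v)\,g_{ki}(v)=(-1)^a\,g_{ji}(v)\,g_{kj}(v)\,g_{ik}(v).
\end{equation}
This holds for general $v$, so it is an identity of polynomials in $v$.

Now let $p\in Z_i$. The equation of the plane $\langle p,L_k\rangle$ divides $g_{ik}$, so by \eqref{eq:carnot} it divides one of $g_{ij}$, $g_{jk}$, $g_{ki}$. The linear factors of $g_{ij}$ define planes containing $L_j$, and those of $g_{ki}$ define planes containing $L_i$. A plane containing $L_k$ contains neither $L_j$ nor $L_i$, so the equation divides $g_{jk}$. Hence $\langle p,L_k\rangle=\langle z,L_k\rangle$ for some $z\in Z_j$, which means $f_{ijk}(p)=z$. This proves \eqref{eq:stable}.
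\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:complete} gives (a)$\Leftrightarrow$(b), Proposition \ref{prop:forward} gives (b)$\Rightarrow$(c), and Proposition \ref{prop:converse} gives (e)$\Rightarrow$(b). The implication (c)$\Rightarrow$(d) is the definition of a half grid.

It remains to check (d)$\Rightarrow$(e), which for a half grid again holds by definition. For a grid and general $P$, the $a+b$ grid lines project to distinct lines. The $ab$ pairs formed by one projected line from each family account for at most $ab$ intersection points, and these include the $ab$ points of $\overline Z$. So the two projected families meet exactly in $\overline Z$, each point comes from a single pair, and the intersection is transverse.
\end{proof}

\begin{remark}
Equation \eqref{eq:carnot} is Carnot's relation for the triangle $\ell_i,\ell_j,\ell_k$, regarded as a function of the center of projection. For $a=1$ it is Menelaus' relation.
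\qed\end{remark}

\begin{remark}
The proof gives slightly more than the theorem states. By Proposition \ref{prop:forward}, a union of orbits projects to a complete intersection from \emph{every} point of the explicit open set $U$. The proof of Proposition \ref{prop:converse} needs only a Zariski dense set of centers giving complete intersections of type $(a,b)$. Finally, Lemma \ref{lem:glue} computes the curve of degree $a$: start with the product of the $a$ projected transversals to $L_1,L_2,L_3$, and perform one division of binary forms for each further line.
\qed\end{remark}

\begin{thebibliography}{99}

\bibitem{BL}
S.~Ball and M.~Lavrauw.
\newblock Planar arcs.
\newblock arXiv:1705.10940.

\bibitem{POLITUS}
L.~Chiantini, {\L}.~Farnik, G.~Favacchio, B.~Harbourne, J.~Migliore, T.~Szemberg, and J.~Szpond.
\newblock Configurations of points in projective space and their projections.
\newblock arXiv:2209.04820.

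\bibitem{Skew}
L.~Chiantini, {\L}.~Farnik, G.~Favacchio, B.~Harbourne, J.~Migliore, T.~Szemberg, and J.~Szpond.
\newblock Combinatorics of skew lines in $\mathbb P^3$ with an application to algebraic geometry.
\newblock arXiv:2308.00761, version dated June 4, 2025.

\bibitem{Concurrent}
L.~Chiantini, {\L}.~Farnik, G.~Favacchio, B.~Harbourne, J.~Migliore, T.~Szemberg, and J.~Szpond.
\newblock Interpolation on concurrent lines and the geproci property in positive characteristic.
\newblock arXiv:2609.03024.

\bibitem{CK}
M.~Coppens and T.~Kato.
\newblock Non-trivial linear systems on smooth plane curves.
\newblock arXiv:alg-geom/9301003.

\bibitem{Survey}
G.~Favacchio.
\newblock When is the general projection of a finite set of points a complete intersection?
\newblock arXiv:2612.14960.

\bibitem{FK}
G.~Favacchio and J.~Kettinger.
\newblock Collinearly complete sets and finite subgroups from configurations of skew $n$-planes in $\mathbb P^{2n+1}_K$.
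\newblock arXiv:2607.11259.

\bibitem{Kettinger}
J.~Kettinger.
\newblock The geproci property in positive characteristic.
\newblock {\em Proc. Amer. Math. Soc.}, 152:3229--3242, 2024.

\bibitem{Polizzi}
F.~Polizzi and D.~Panov.
\newblock When is a general projection of $d^2$ points in $\mathbb P^3$ a complete intersection?
\newblock {\em MathOverflow Question 67265}, 2011.

\bibitem{TCB}
J.~A. Thas, P.~J. Cameron, and A.~Blokhuis.
\newblock On a generalization of a theorem of B.~Segre.
\newblock {\em Geom. Dedicata}, 43:299--305, 1992.

\end{thebibliography}
\end{document}
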